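# A short proof of the finite variation theorem for stationary increment mixed moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basse-O'Connor and Rosiński found necessary conditions for an infinitely divisible mixed moving average with stationary increments to have paths of finite variation. We derive their theorem in full from one elementary inequality for infinitely divisible vectors in $\mathbb R^n$. The proof needs no Banach space probability, no moment bounds and no weak compactness. It also sharpens one of their conclusions and gives a condition that is both necessary and sufficient.

## 1. Introduction

### Setting

We work in the setting of [1]. Let $(V,\mathcal V,m)$ be a $\sigma$-finite measure space. Let $W$ be an independently scattered infinitely divisible random measure on $\mathbb R\times V$. Relative to $ds\,m(dv)$, it has drift $\theta(v)$, Gaussian variance $\sigma^2(v)$ and Lévy measure $\rho_v$, where $\sigma^2(v)+\rho_v(\mathbb R)>0$ for a.e. $v$. Let
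$$X_t=\int_{\mathbb R\times V}\big(f(t-s,v)-f_0(-s,v)\big)\,W(ds,dv),\qquad t\in\mathbb R,$$
where $f,f_0$ are measurable and the integrals exist in the sense of [10]. The process $X$ has stationary increments. Put
$$\mu(ds,dv,dx)=ds\,\rho_v(dx)\,m(dv),\qquad \psi(u)=|u|\wedge u^2 .$$

We use the basic description of the law of a stochastic integral [10, Theorem 2.7]. The vector $(\int\phi_k\,dW)_{k\le n}$ is infinitely divisible, with Gaussian covariances $\iint\phi_j\phi_k\sigma^2\,ds\,dm$. Its Lévy measure is the image of $\mu$ under $(s,v,x)\mapsto(x\phi_k(s,v))_{k\le n}$, with the origin removed. After the substitution $s\mapsto -s$, the increment $X_t-X_u$ corresponds to $\phi(s,v)=f(s+t,v)-f(s+u,v)$.

As in [1, Section 2], both $X$ and the family $(f(t-\cdot,\cdot))_{t\in\mathbb R}$ are taken separable with respect to the dyadic rationals. Thus the variation on $[0,1]$ of $X$, and of $f(s+\cdot,v)$ for a.e. $(s,v)$, is the limit of the dyadic variation sums. "Absolutely continuous" always means on every compact interval. We write $\dot f=\partial f/\partial s$ and
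$$C_f=\iint \dot f(s,v)^2\sigma^2(v)\,ds\,m(dv),\qquad D_f=\int\psi\big(x\dot f(s,v)\big)\,d\mu .$$

### The theorem

**Theorem 1** (Basse-O'Connor and Rosiński [1, Theorem 3.3], with (a) sharpened). *Suppose that $X$ has finite variation on $[0,1]$ a.s., and that for a.e. $v$*
$$\sigma^2(v)>0\quad\text{or}\quad\int_{-1}^1|x|\,\rho_v(dx)=\infty. \tag{1}$$
*Then $f(\cdot,v)$ is absolutely continuous for a.e. $v$, and $C_f<\infty$. Moreover, with*
$$R_v(u)=\frac{u\int_{|x|>u}|x|\,\rho_v(dx)}{\int_{|x|\le u}x^2\,\rho_v(dx)}\qquad(a/0:=\infty),$$
*the following hold.*

*(a) For a.e. $v$, $\displaystyle\iint\psi\big(x\dot f(s,v)\big)\,(1\wedge|x|^{-1})\,\rho_v(dx)\,ds<\infty$.*

*(b) If $\limsup_{u\to\infty}R_v(u)<\infty$ for a.e. $v$, then $\displaystyle\iint\psi\big(x\dot f(s,v)\big)\,\rho_v(dx)\,ds<\infty$ for a.e. $v$.*

*(c) If $\sup_v\sup_{u>0}R_v(u)<\infty$, then $D_f<\infty$.*

In [1], part (a) has the smaller weight $1\wedge x^{-2}$.

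### Previous work

Theorem 1 is the main result of [1]. Its companion [1, Theorem 3.1] shows that an absolutely continuous kernel with $C_f+D_f<\infty$ gives absolutely continuous paths. Together they extend results of Knight [7] on Gaussian moving averages and of Bender, Lindner and Schicks [3] on fractional Lévy processes.

Theorem 1 is applied in [2] and, in 2026, by Grahovac, Kevei and Sauri [5], who also relax the sufficient condition for large jumps. For general symmetric infinitely divisible processes, Braverman and Samorodnitsky [4] characterized absolute continuity of the paths.

The only proof of Theorem 1 that I know is the original one. It shows that suitable pieces of $X$ have variation with finite mean, and it uses:

- a cotype 2 estimate for Lévy measures on the nonseparable space $BV$, obtained from series representations [1, Lemma 5.2];
- a moment criterion for seminorms [1, Lemma 5.1], based on an exponential integrability result from [11];
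- the $L^1$ estimates of Marcus and Rosiński [8];
- an exhaustion of $V$, Egorov's theorem and the Dunford–Pettis theorem;
- a separate Gaussian argument, using Fernique's theorem and weak compactness in $L^2$.

### What is new

Sections 2 and 3 prove Theorem 1 without any of these tools. They use only the Lévy–Khintchine formula in $\mathbb R^n$, Lebesgue's theorem on differentiating functions of finite variation, and the basic convergence theorems of integration.

The idea is to work with a bounded function of the variation, so that no integrability has to be established. By stationarity, each suitably scaled difference quotient of $X$ is unlikely to receive a large Poisson jump. Large jumps therefore rarely cancel, and they can be counted one coordinate at a time.

The proof also produces an exact criterion. If $f(\cdot,v)$ has finite variation on $[s,s+1]$, set, for $x\ne0$,
$$S(s,v)=\|f(\cdot,v)\|_{BV[s,s+1]}-\int_s^{s+1}|\dot f(t,v)|\,dt,$$
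$$H(s,v,x)=|x|\,S(s,v)+\int_s^{s+1}\psi\big(x\dot f(t,v)\big)\,dt .$$
Otherwise set $S=H=\infty$. When finite, $S$ is the variation of the singular part of $f(\cdot,v)$ on $[s,s+1]$. It vanishes exactly when $f(\cdot,v)$ is absolutely continuous there. Put
$$J=\int(1\wedge H)\,d\mu .$$

**Theorem 2.** *Without assuming (1), $X$ has finite variation on $[0,1]$ a.s. if and only if both of the following hold.*

*(i) For a.e. $v$, the function $f(\cdot,v)$ has finite variation on compact intervals, and it is absolutely continuous if $\sigma^2(v)>0$.*

*(ii) $C_f<\infty$ and $J<\infty$.*

*If these hold and $f(\cdot,v)$ is absolutely continuous for a.e. $v$, then $X$ has absolutely continuous paths a.s.*

This closes the gap between the necessary and the sufficient conditions of [1]. For symmetric noise and absolutely continuous kernels it overlaps with [4], and I claim no priority in that case. Theorem 2 is not used in the proof of Theorem 1.

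**Borrowed ideas.** Symmetrization, dyadic difference quotients, the function $\psi$ and a version of the bound $M<\infty$ in Step 3 all appear in [1]. Stationarity is used to reduce a path property to a one-dimensional law in [3]. Bounding a compound Poisson expectation below by its one-jump term is standard; see the proof of [12, Theorem 25.3]. The splitting in Section 4 into a square integrable part and an absolutely convergent part is also standard; compare [5, 9].

## 2. A finite-dimensional inequality

For $z\in\mathbb R^n$ write $\|z\|=\frac1n\sum_k|z_k|$.

**Lemma.** *Let $Z$ be a symmetric infinitely divisible vector in $\mathbb R^n$ with Lévy measure $\nu$. Suppose that its coordinates are identically distributed, each with Gaussian variance $a$. If $\varepsilon:=\mathbb E(1\wedge\|Z\|)\le1/50$, then*
$$a+\int\Big(1\wedge\frac1n\sum_{k=1}^n\psi(z_k)\Big)\,\nu(dz)\le29\,\varepsilon .$$

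*Proof.* Fix $k$. Since the coordinates have the same law,
$$\mathbb E(1\wedge|Z_k|)=\mathbb E\,\frac1n\sum_j(1\wedge|Z_j|)\le\varepsilon .$$
Hence, for $0\le t\le1$, we have $\mathbb E\cos tZ_k\ge1-2\varepsilon$, and so
$$\frac{at^2}2+\int(1-\cos tz_k)\,\nu(dz)=-\log\mathbb E\cos tZ_k\le3\varepsilon .$$
Integrate over $t\in[0,1]$ and use $1-\frac{\sin u}{u}\ge\frac17(1\wedge u^2)$. This gives
$$a+\int(1\wedge z_k^2)\,\nu(dz)\le21\varepsilon. \tag{2}$$

In particular, the symmetric set $A=\{z:|z_k|>1\}$ has $\nu(A)\le21\varepsilon$. Splitting off the jumps in $A$, we may write
$$Z=U+\xi_1+\dots+\xi_N .$$
Here $U$ is symmetric, $N$ is Poisson with mean $\nu(A)$, the $\xi_i$ have law $\nu|_A/\nu(A)$, and all are independent. (If $\nu(A)=0$, then $Z=U$.) Keeping only the event $\{N=1,\ \|U\|\le1\}$, we get
$$\mathbb E\frac{|Z_k|}{1+\|Z\|}\ \ge\ e^{-\nu(A)}\int_A\frac{\mathbb E\big[\,|U_k+z_k|\,;\ \|U\|\le1\big]}{2+\|z\|}\,\nu(dz).$$
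By the symmetry of $U$, the numerator is at least $|z_k|\,\mathbb P(\|U\|\le1)$. Also,
$$e^{-\nu(A)}\,\mathbb P(\|U\|\le1)=\mathbb P(N=0,\ \|Z\|\le1)\ge1-21\varepsilon-\varepsilon\ge\tfrac12 .$$
Therefore
$$\mathbb E\frac{|Z_k|}{1+\|Z\|}\ge\frac12\int\frac{|z_k|\mathbf 1_{\{|z_k|>1\}}}{2+\|z\|}\,\nu(dz).$$

Now average over $k$, and put $q(z)=\frac1n\sum_k|z_k|\mathbf 1_{\{|z_k|>1\}}$. Since $\|z\|\le1+q(z)$,
$$\varepsilon\ge\mathbb E\frac{\|Z\|}{1+\|Z\|}\ge\frac12\int\frac{q}{3+q}\,d\nu\ge\frac18\int(1\wedge q)\,d\nu. \tag{3}$$
Finally, $\frac1n\sum_k\psi(z_k)\le q(z)+\frac1n\sum_k(1\wedge z_k^2)$. So (2) and (3) give the claim. ∎

## 3. Proof of Theorem 1

### Step 1. The basic estimate

Let $n$ run through the powers of 2. For each $(s,v)$ define a step function $g_n=g_n(\cdot\,;s,v)$ on $[0,1)$ by
$$g_n(t)=n\Big(f\big(s+\tfrac kn,v\big)-f\big(s+\tfrac{k-1}n,v\big)\Big),\qquad \tfrac{k-1}n\le t<\tfrac kn .$$
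Put $L(s,v)=\liminf_n\int_0^1g_n^2\,dt$.

For a.e. $(s,v)$, the dyadic sums $\int_0^1|g_n|\,dt$ converge to $\|f(\cdot,v)\|_{BV[s,s+1]}$. If this variation is finite, then $g_n\to\dot f(s+\cdot,v)$ a.e. by Lebesgue's theorem. The function $|u|-\psi(u)$ is continuous with values in $[0,\frac14]$. Bounded convergence therefore gives, for all $x\ne0$,
$$\int_0^1\psi(xg_n)\,dt=|x|\int_0^1|g_n|\,dt-\int_0^1\big(|xg_n|-\psi(xg_n)\big)\,dt\ \longrightarrow\ H(s,v,x). \tag{4}$$
If the variation is infinite, (4) still holds, because the subtracted term is at most $\frac14$.

Let $X'$ be an independent copy of $X$, and let $\bar X=X-X'$. By hypothesis,
$$\varepsilon(c):=\mathbb E\Big[1\wedge c\big(\|X\|_{BV[0,1]}+\|X'\|_{BV[0,1]}\big)\Big]\longrightarrow0\qquad(c\downarrow0).$$
Take $c\in(0,1]$ with $\varepsilon(c)\le1/50$, and set
$$Z_k=cn\big(\bar X_{k/n}-\bar X_{(k-1)/n}\big),\qquad k=1,\dots,n.$$
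The vector $Z$ is symmetric and infinitely divisible, its coordinates have the same law, and $\mathbb E(1\wedge\|Z\|)\le\varepsilon(c)$. The Lemma gives
$$2c^2\iint\Big(\int_0^1g_n^2\,dt\Big)\sigma^2\,ds\,dm+2\int\Big(1\wedge\int_0^1\psi(cxg_n)\,dt\Big)d\mu\le29\,\varepsilon(c),$$
where the factors 2 come from symmetrization. Since $\psi(cu)\ge c^2\psi(u)$, Fatou's lemma and (4) yield
$$c^2\iint L\,\sigma^2\,ds\,dm+\int(1\wedge c^2H)\,d\mu\le15\,\varepsilon(c). \tag{5}$$
In particular,
$$\iint L\,\sigma^2\,ds\,dm<\infty\qquad\text{and}\qquad J<\infty. \tag{6}$$

### Step 2. Absolute continuity and $C_f<\infty$

By (4) and $\psi(u)\le u^2$, for a.e. $(s,v)$ we have
$$|x|\,S\le H\le x^2L\qquad\text{for all }x\neq0 .$$
By (6), the following therefore hold for a.e. $(s,v)$.

- If $\sigma^2(v)>0$, then $L<\infty$. Dividing by $|x|$ and letting $x\to0$ gives $S=0$.
- We have $\int(1\wedge|x|S)\,\rho_v(dx)<\infty$. If $\int_{-1}^1|x|\,\rho_v(dx)=\infty$, this forces $S=0$.

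So under (1), for a.e. $v$, the function $f(\cdot,v)$ is absolutely continuous on $[s,s+1]$ for a.e. $s$. It is then absolutely continuous on every compact interval.

Fatou's lemma gives $\int_s^{s+1}\dot f(t,v)^2\,dt\le L(s,v)$. Integrating against $\sigma^2\,ds\,dm$ and using (6), we get $C_f<\infty$.

### Step 3. Part (a)

Fix $v$ such that $f(\cdot,v)$ is absolutely continuous and $\iint(1\wedge H)\,ds\,\rho_v(dx)<\infty$. Almost every $v$ qualifies. We may assume $\rho_v\ne0$, and we drop $v$ from the notation. Now $H(s,x)=\int_s^{s+1}\psi(x\dot f)\,dt$. We claim that
$$M:=\sup_s\int_s^{s+1}|\dot f|\,dt<\infty .$$

Choose $x_0\ne0$ such that $E=\{s:H(s,x_0)>1\}$ has finite measure. For large $|s|$ there are points $s_1\in[s-\frac12,s]$ and $s_2\in[s,s+\frac12]$ outside $E$. The two intervals $[s_i,s_i+1]$ cover $[s,s+1]$. Since $|u|\le\psi(u)+\frac14$, we get $|x_0|\int_s^{s+1}|\dot f|\,dt\le\frac52$. For bounded $s$ the integrals are bounded because $\dot f$ is locally integrable. This proves the claim.

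It follows that $H\le M|x|$, so $(1\wedge|x|^{-1})H\le M\wedge H$. Since $\int H(s,x)\,ds=\int\psi(x\dot f(s))\,ds$, we conclude that
$$\iint\psi\big(x\dot f(s)\big)(1\wedge|x|^{-1})\,ds\,\rho(dx)\le\iint(M\wedge H)\,ds\,\rho(dx)<\infty .$$

### Step 4. Parts (b) and (c)

We have $\int_s^{s+1}\big(1\wedge(x\dot f)^2\big)\,dt\le1\wedge H(s,x)$. Integrating in $s$ gives
$$\int\big(1\wedge(x\dot f(s))^2\big)\,ds\le\int\big(1\wedge H(s,x)\big)\,ds. \tag{7}$$

Suppose that $R_v(u)\le K$ for all positive $u\ge u_0$, where $u_0\ge0$. Given $b\ne0$, take $u=u_0\vee|b|^{-1}$. For $|x|\le u$ we have $|b|x^2/u\le\psi(bx)$. Hence
$$\int_{|x|>u}\psi(bx)\,\rho(dx)\le|b|\int_{|x|>u}|x|\,\rho(dx)\le\frac{K|b|}{u}\int_{|x|\le u}x^2\,\rho(dx)\le K\int_{|x|\le u}\psi(bx)\,\rho(dx).$$
If $|x|\le u$, then $|bx|\le1$ or $|x|\le u_0$. So, for every real $b$,
$$\int\psi(bx)\,\rho(dx)\le(1+K)\Big[\int\big(1\wedge(bx)^2\big)\,\rho(dx)+\int_{|x|\le u_0}\psi(bx)\,\rho(dx)\Big].$$

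Put $b=\dot f(s)$ and integrate in $s$. The first term on the right is finite by (7), and the second is finite by (a). This proves (b).

In case (c) we can take $u_0=0$ and $K$ independent of $v$. The second term then vanishes. Integrating also in $v$ and using (7) gives $D_f\le(1+K)J<\infty$. ∎

## 4. Proof of Theorem 2

**Necessity.** Step 1 did not use (1), so $J<\infty$. The Gaussian case of Step 2 gives absolute continuity where $\sigma^2(v)>0$, and $C_f<\infty$. Letting $c\downarrow0$ in (5) gives $\mu(H=\infty)=0$. Hence, for a.e. $v$ with $\rho_v\ne0$, the function $f(\cdot,v)$ has finite variation on almost every unit interval, and so on every compact interval.

**Sufficiency.** We construct a process of finite variation that has the law of $X-X_0$ up to a linear drift.

Let $N$ be a Poisson random measure with intensity $\mu$, and let $\tilde N=N-\mu$. Let $B$ be an independent Gaussian white noise with control measure $\sigma^2\,ds\,dm$. Define the following functions of $(s,v,x)$:
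$$p_t=x\dot f(s+t,v)\,\mathbf 1_{\{|x\dot f(s+t,v)|\le1\}},\qquad r_t=x\big(f(s+t,v)-f(s,v)\big)-\int_0^tp_u\,du .$$

Inequality (7) holds also when $S>0$, so $\int p_t^2\,d\mu\le J$. Thus
$$Y_t=\int\dot f(s+t,v)\,dB+\int p_t\,d\tilde N$$
is a stationary process with $\mathbb EY_t^2\le C_f+J$. It is continuous in $L^2$, because translation is. We take a measurable version, whose paths are then locally integrable.

By the Lebesgue decomposition of $f(\cdot,v)$,
$$\|r\|_{BV[0,1]}=|x|S+\int_s^{s+1}|x\dot f|\,\mathbf 1_{\{|x\dot f|>1\}}\,dt\le H .$$
Campbell's theorem [6, §3.2] says that $\int H\,dN<\infty$ a.s. whenever $0\le H<\infty$ a.e. and $\int(1\wedge H)\,d\mu<\infty$. So the variations of $r$ on $[0,1]$ are a.s. summable over the points of $N$. By translation invariance, the same holds on every interval $[j,j+1]$. Therefore
$$X^*_t=\int_0^tY_u\,du+\int r_t\,dN$$
has finite variation on compact intervals. If $f(\cdot,v)$ is absolutely continuous for a.e. $v$, then so is $X^*$, since a sum of absolutely continuous functions with summable variations is absolutely continuous.

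Integration against $B$ and against $\tilde N$ are $L^2$ isometries, so they commute with $\int_0^t du$. Using (i) in the Gaussian term, we get
$$X_t^*=\int\big(f(s+t,v)-f(s,v)\big)\,dB+\int\Big(\int_0^tp_u\,du\Big)d\tilde N+\int r_t\,dN .$$
The two Poisson integrands add up to $x(f(s+t,v)-f(s,v))$. So the finite-dimensional laws of $X^*$ and $X-X_0$ have the same Gaussian covariances and the same Lévy measures. Hence $X-X_0$ has the law of $X^*+h$ for some deterministic function $h$.

Both $X$ and $X^*$ have stationary increments. This forces $h(t+u)-h(u)=h(t)$, so $h(t)=t\,h(1)$ for dyadic $t$. On the dyadic rationals, $X_t-X_0$ thus has the law of the process $X^*_t+t\,h(1)$. Both path statements now follow from the separability of $X$. ∎

**Remark 1 (the sufficient condition of [1]).** Suppose that $f(\cdot,v)$ is absolutely continuous for a.e. $v$ and that $C_f+D_f<\infty$. Then $J\le\int H\,d\mu=D_f$. So $X$ has absolutely continuous paths, and the construction gives
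$$\mathbb E\|X\|_{BV[0,1]}\le|h(1)|+(C_f+D_f)^{1/2}+D_f<\infty .$$
This recovers the path and integrability assertions of [1, Theorem 3.1].

The same comparison identifies the derivative whenever $G_t=\int\dot f(t-s,v)\,W(ds,dv)$ exists, as it does for centred $W$. The derivative of $X^*$ is
$$G^*_t=Y_t+\int\big(x\dot f(s+t,v)-p_t\big)\,dN .$$
The pairs $(X-X_0,G)$ and $(X^*,G^*)$ have the same Gaussian covariances and Lévy measures, and $G$ and $G^*$ are stationary. Hence $dX/dt-G$ is a constant. The constant is zero, since $\mathbb E(X_1-X_0)=\mathbb EG_0$ by Fubini's theorem.

**Remark 2 (the weight in (a) is optimal at infinity).** Let $V$ be a single point, and let $f=f_0$ be a nonzero $C^1$ function with compact support. Then $H\le Cx^2$, and $H$ vanishes for $s$ outside a compact set. So $X$ has finite variation for every Lévy measure $\rho$. On the other hand, $\int\psi(x\dot f)\,ds\sim|x|\int|\dot f|\,ds$ as $|x|\to\infty$. Hence $1\wedge|x|^{-1}$ cannot be replaced by any weight $w$ for which $|x|\,w(x)$ is unbounded at infinity.
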